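\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Exponential convergence to the Coulomb droplet]{Exponential convergence to the Coulomb droplet for the Euler--alignment system in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}
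\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the pressureless Euler--alignment system with Coulomb repulsion and quadratic attraction in $\R^d$. The communication weight is positive, and is either bounded or singular of any order $\alpha<d$. For $d\ge2$, we prove a decay estimate for the energy of every compactly supported finite-energy weak solution, with no symmetry or smallness assumption. Under the usual heavy-tail condition, it implies that every global classical solution with uniformly bounded density converges exponentially fast to a traveling uniform ball, in the $\infty$-Wasserstein distance for the density and uniformly for the velocity. We also show that all data near this flock generate such solutions. In one dimension, exponential convergence holds for every global classical solution. In particular, the algebraic rates obtained by Carrillo, Choi, Koo, and Tse for this potential and weakly singular weights are not sharp.
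\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the large-time behavior of the pressureless Euler--alignment system
\begin{equation}\label{main}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\quad (t,x)\in\R_+\times\R^d,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\rho\nabla W\star\rho-\rho\int_{\R^d}\psi(x-y)(u(x)-u(y))\rho(y)\,dy,
\end{aligned}
\end{equation}
for a probability density $\rho$ and a velocity field $u$. The interaction is given by the \emph{Coulomb--quadratic potential}
\begin{equation}\label{W}
W(x)=g(x)+\frac12|x|^2,\qquad g(x)=g(|x|):=\int_{|x|}^1s^{1-d}\,ds.
\end{equation}
Thus $g=1-|x|$ for $d=1$, $g=-\log|x|$ for $d=2$, and $g=(|x|^{2-d}-1)/(d-2)$ for $d\ge3$. The communication weight is $\psi(x)=\phi(|x|)$. We assume throughout that, for some $\alpha\in[0,d)$ and $\beta>0$,
\begin{equation}\label{phi}
\phi:(0,\infty)\to(0,\infty)\text{ is continuous and nonincreasing},\qquad \phi(r)\le\beta r^{-\alpha}\quad\text{for }0<r\le1.
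\end{equation}
This covers bounded weights and all locally integrable power singularities.

System \eqref{main} adds short-range repulsion and long-range attraction to the Cucker--Smale dynamics \cite{CS07}. One expects the velocity to become constant and the density to take the shape that minimizes the interaction energy. For \eqref{W}, this shape is the \emph{droplet}
\[
\bar\rho:=\rho_*\mathbf 1_B,\qquad B:=\{|x|<1\},\qquad \rho_*:=|B|^{-1}.
\]

For purely attractive potentials the flock collapses to a point, and rates of convergence are available in all dimensions; see Shu and Tadmor \cite{ST20}, Carrillo, Choi, Koo, and Tse \cite{CCKT}, and Ha and Wang \cite{HW26}. For \eqref{W} with $d=1$, exponential convergence to the droplet was proved in \cite{CCZ16} for linear damping and in \cite[Theorem 1.2]{CCKT} for bounded weights. For weakly singular weights, the latter theorem gives algebraic upper bounds, whose sharpness is left open there. These arguments rest on the ordering of characteristics, which makes the force linear in Lagrangian variables.

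In higher dimensions this structure is lost. The Coulomb energy is not displacement convex, so the Wasserstein approach of \cite{CCT19} does not apply. For models with pressure and viscosity, convergence towards steady states without a rate is studied in \cite{CWZ19}. For damped pressureless Euler--Poisson systems on the torus, exponential decay is known under a priori bounds on the density and on derivatives of the solution; see \cite{CKKT} and the references therein. The equilibrium in that setting is constant, whereas the droplet is surrounded by vacuum. For the first-order aggregation equation, convergence to the droplet is proved in \cite{BLL12,ST21}. There the density solves a closed equation along characteristics, a property that inertia destroys.

Our contributions are the following.
\begin{itemize}
\item \emph{Weak solutions in dimension $d\ge2$.} We prove an energy decay estimate for arbitrary data. It shows that concentration of the density and loss of communication are the only possible obstructions to convergence to the droplet.
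\item \emph{Classical solutions in every dimension.} We obtain uniform exponential convergence for all $\alpha<d$. If $d\ge2$, we assume that the density stays bounded and that $\phi$ has a heavy tail. If $d=1$, neither assumption is needed.
\item \emph{Global existence.} For $d\ge2$, we show that the droplet is nonlinearly stable as a solution of the free boundary problem. This verifies the density bound for an open set of data.
\end{itemize}
To our knowledge, these are the first rates of convergence to a nontrivial flock profile for \eqref{main} in more than one dimension.

We write ${\rm d}_p$ for the $p$-Wasserstein distance and set $c_d:=|\pa B|=d|B|$, so that $-\Delta g=c_d\delta_0$. The mean velocity, the center of mass, and the traveling droplet are
\[
u_\infty:=\int u_0\,d\rho_0,\qquad \eta_c(t):=\int x\,d\rho_0+tu_\infty,\qquad \rho_\infty(t):=\bar\rho(\cdot-\eta_c(t)).
\]
The excess potential energy and the excess total energy are
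\[
\cP(\rho):=\frac12\iint W(x-y)\,d\rho\,d\rho-\frac12\iint W(x-y)\,d\bar\rho\,d\bar\rho,\qquad
\cE(t):=\frac12\|u(t)-u_\infty\|_{L^2(\rho(t))}^2+\cP(\rho(t)).
\]

\subsection{Main results}
Weak and classical solutions are defined in Section \ref{sec:sol}. In both cases the density has compact support at each time. For weak solutions it may be a singular measure.

\subsubsection{Energy decay for weak solutions}
We set
\[
D(t):=\max\Big\{1,\ \sup_{0\le s\le t}\diam\supp\rho(s)\Big\},\qquad M(t):=1+\|\rho(t)\|_{L^\infty}\in[1,\infty].
\]

\begin{theorem}\label{thm1}
Let $d\ge2$ and assume \eqref{W}--\eqref{phi}. There is $c=c(d,\alpha,\beta)>0$ such that every finite-energy weak solution of \eqref{main} satisfies
\begin{equation}\label{decay}
\cE(t)\le2\,\cE(0)\exp\left(-c\,\phi(D(t))\int_0^t\frac{ds}{M(s)^3}\right)\quad\text{for a.e. }t\ge0.
\end{equation}
Moreover, ${\rm d}_1^2(\rho(t),\rho_\infty(t))\le C_d\,\cE(t)$ and ${\rm d}_2^2(\rho(t),\rho_\infty(t))\le C_d(\cE(t)^{1/2}+\cE(t))$.
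\end{theorem}

For example, suppose that $\inf\phi>0$. Then a solution converges to the droplet whenever $\int^\infty M^{-3}dt=\infty$. It converges exponentially fast if its density lies below some fixed level during a positive fraction of the time, whatever singularities occur at the other times.

\begin{remark}\label{rmk:shell}
The dependence on the density cannot be removed from \eqref{decay}. The uniform probability measure on the sphere of radius $2^{-1/d}$, with $u=0$, is a stationary finite-energy weak solution; see Section \ref{sec:sol}. We do not claim that the exponent $3$ is optimal.
\end{remark}

\subsubsection{Uniform exponential convergence of classical solutions}
For classical solutions, we also control the support and obtain convergence along every characteristic.

\begin{theorem}\label{thm2}
Assume \eqref{W}--\eqref{phi}, and let $(\rho,u)$ be a global classical solution of \eqref{main}. Suppose that one of the following holds:
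\begin{itemize}
\item[(i)] $d\ge2$, $\sup_{t\ge0}\|\rho(t)\|_{L^\infty}<\infty$, and either $\int_1^\infty\phi(r)\,dr=\infty$ or $\sup_{t\ge0}D(t)<\infty$;
\item[(ii)] $d=1$.
\end{itemize}
Then there are $C,c>0$ such that
\[
{\rm d}_\infty(\rho(t),\rho_\infty(t))+\|u(t)-u_\infty\|_{L^\infty(\supp\rho(t))}\le Ce^{-ct}\quad\text{for all }t\ge0.
\]
\end{theorem}

\begin{remark}
Part (i) requires no lower bound on the density and no uniform bound on $\nabla u$ or $\nabla\rho$. The support may be disconnected or have holes. The density bound is an a priori assumption, and we do not know whether every global classical solution satisfies it.
\end{remark}

\begin{remark}
Part (ii) answers the question raised after \cite[Theorem 1.2]{CCKT}. Weak singularities do slow down the convergence for convex potentials \cite[Theorem 1.1]{CCKT}, where the flock collapses and $\psi\star\rho$ diverges. Coulomb repulsion prevents this overdamping.
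\end{remark}

\subsubsection{Global existence near the droplet}
For our last result we strengthen \eqref{phi} by assuming
\begin{equation}\label{phi3}
\phi\in C^3(0,\infty),\qquad |\phi^{(j)}(r)|\le\beta r^{-\alpha-j}\quad\text{for }0<r\le1,\ 1\le j\le3.
\end{equation}

\begin{theorem}\label{thm3}
Let $d\ge2$ and $0<\gamma<\min\{1,d-\alpha\}$, and assume \eqref{W}, \eqref{phi}, and \eqref{phi3}. There are $\e_0,C,c>0$ with the following property. Let $X_0,V_0\in C^{1,\gamma}(\bar B;\R^d)$, and let $\sigma\in C^\gamma(\bar B)$ be a probability density on $B$, with
\[
\e:=\|X_0-{\rm id}\|_{C^{1,\gamma}}+\|V_0\|_{C^{1,\gamma}}+\|\sigma-\rho_*\|_{C^\gamma}\le\e_0.
\]
Then the data $\rho_0=X_0\#\sigma$ and $u_0=V_0\circ X_0^{-1}$ generate a global classical solution of \eqref{main}, with $\rho(t)=X(t)\#\sigma$ and $u(t,X(t))=\pa_tX(t)$. There is a $C^{1,\gamma}$ diffeomorphism $X_\infty$ of $\bar B$ such that
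\[
\|X(t)-\eta_c(t)-X_\infty\|_{C^{1,\gamma}}+\|\pa_tX(t)-u_\infty\|_{C^{1,\gamma}}+\|\rho(t)-\rho_*\|_{L^\infty(\supp\rho(t))}\le C\e e^{-ct}.
\]
\end{theorem}

Let us describe the main step. Following the observability approach to damped second-order equations \cite{Har89}, we show that a solution with little kinetic energy during a unit time interval has little potential energy. The squared force controls $\cP$, but the force is not Lipschitz even for bounded densities, so it could average out in time. We show that it is Lipschitz up to an error which is a small fraction of $\cP^{1/2}$. The Lipschitz constant does not deteriorate as $\cP\to0$, and this is what makes the rate exponential. We freeze the Lipschitz part at one instant and use it as a test field at later times. The energy inequality keeps the force correlated with this field, even if the density concentrates in the meantime.

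\subsection{Organization of the paper}
Section \ref{sec:pre} contains the notions of solution and the time-independent estimates. Theorem \ref{thm1} is proved in Section \ref{sec:weak}. Sections \ref{sec:multi} and \ref{sec:one} treat the two parts of Theorem \ref{thm2}, and Section \ref{sec:stab} proves Theorem \ref{thm3}.

\section{Preliminaries}\label{sec:pre}

\subsection{Solutions, conservation laws, and energy dissipation}\label{sec:sol}
For vector fields $\xi$ and $u$, we write
\begin{align*}
\cF_\xi(\rho)&:=\frac12\iint\nabla W(x-y)\cdot(\xi(x)-\xi(y))\,d\rho\,d\rho,\\
\cD_\rho(u,\xi)&:=\frac12\iint\psi(x-y)(u(x)-u(y))\cdot(\xi(x)-\xi(y))\,d\rho\,d\rho.
\end{align*}
We abbreviate $\cD(t):=\cD_{\rho(t)}(u(t),u(t))$.

\medskip
\noindent\emph{Weak solutions.} Let $d\ge2$. A \emph{finite-energy weak solution} consists of a narrowly continuous curve of probability measures $\rho(t)$, $t\ge0$, whose supports are uniformly bounded on bounded time intervals, and a Borel field $u$, with the following properties. First, $\cE(0)<\infty$ and
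\begin{equation}\label{EI}
\cE(t)+\int_s^t\cD(\tau)\,d\tau\le\cE(s)
\end{equation}
for all $s\le t$ in a set $\mathcal T\ni0$ of full measure in $[0,\infty)$. Second, the continuity equation holds in distributions, and the total momentum equals $u_\infty$ for $t\in\mathcal T$. Third,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\big(u\cdot\pa_t\xi+u\otimes u:\nabla\xi\big)\,d\rho\,dt=\int_0^\infty\big(\cF_\xi(\rho)+\cD_\rho(u,\xi)\big)\,dt
\end{equation}
for all smooth $\xi(t,x)$ with compact support in $t\in(0,\infty)$. The last term is finite by \eqref{EI} and Lemma \ref{lem:align} below. At times outside $\mathcal T$ we redefine $\cE$ as its right limit along $\mathcal T$. Then \eqref{EI} holds for all $s\le t$.

To check Remark \ref{rmk:shell}, let $\rho$ be uniform on $\{|x|=r\}$. Averaging over the orthogonal group shows that $\cF_\xi(\rho)$ is a multiple of $\cF_{\rm id}(\rho)=r^2-\frac12r^{2-d}$, which vanishes for $r^d=\frac12$.

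\medskip
\noindent\emph{Classical solutions.} Let $d\ge1$, and let $\rho_0$ be a bounded, compactly supported probability density. A \emph{global classical solution} is described by its flow $\eta$, with $\eta(0,x)=x$ and $v(t,x):=u(t,\eta(t,x))$. We only require that $\eta$, $v$, and $\pa_tv$ be continuous on $[0,\infty)\times\supp\rho_0$, that each $\eta(t,\cdot)$ be injective, that $\rho(t)=\eta(t,\cdot)\#\rho_0$ be bounded on bounded time intervals, and that
\begin{equation}\label{lag}
\pa_t\eta=v,\qquad\pa_tv(x)=-(\nabla W\star\rho)(\eta(x))-\int\psi(\eta(x)-\eta(y))(v(x)-v(y))\rho_0(y)\,dy.
\end{equation}
The density may jump at the boundary of its support. Since $\nabla W$ and $\psi$ are locally integrable, Fubini's theorem and symmetrization give conservation of momentum, \eqref{weak}, and equality in \eqref{EI}.

By Galilean invariance, \emph{we assume from now on that $u_\infty=0$ and $\eta_c\equiv0$}. In particular,
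\begin{equation}\label{coer}
\cD(t)\ge\phi(D(t))\|u(t)\|_{L^2(\rho(t))}^2,\qquad \phi(D(t))\le\beta.
\end{equation}

\subsection{Electrostatic identities}
In the rest of this section, $d\ge2$. We call a probability measure $\rho$ \emph{admissible} if it has compact support, zero mean, and finite energy. We then set
\[
H_\rho:=g\star\rho+\frac12|x|^2,\qquad w_\rho:=g\star(\rho-\bar\rho),
\]
so that $\nabla H_\rho=\nabla W\star\rho$. By Newton's theorem, $H_{\bar\rho}=\frac12+\zeta$, where $\zeta=0$ in $B$ and $\zeta=g+\frac12(|x|^2-1)$ outside $B$. Hence $\nabla H_\rho=\nabla\zeta+\nabla w_\rho$. The function $\zeta$ is $C^{1,1}$. Outside $B$, the radial eigenvalue of $D^2\zeta$ lies in $[1,d]$ and the others lie in $[0,1]$. Therefore
\begin{equation}\label{zeta}
{\rm Lip}(\nabla\zeta)\le d,\qquad|\nabla\zeta(x)|\le|x|,\qquad(|x|-1)_+^2\le2\zeta\le|\nabla\zeta|^2\le2d\,\zeta.
\end{equation}
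The next identities are familiar from the modulated energy method \cite{Bre00,Ser20}.

\begin{lemma}\label{lem:id}
Let $\rho$ and $\mu$ be admissible, with $\mu\in L^\infty$, and put $\varphi:=g\star(\rho-\mu)$. For every smooth, globally Lipschitz field $\xi$,
\begin{align}
\cP(\rho)&=\cP(\mu)+\int H_\mu\,d(\rho-\mu)+\frac1{2c_d}\|\nabla\varphi\|_{L^2}^2,\label{id1}\\
\cF_\xi(\rho)&=\int\xi\cdot\nabla H_\mu\,d\rho+\int\xi\cdot\nabla\varphi\,d\mu+\frac1{c_d}\int\nabla\xi:\Big(\nabla\varphi\otimes\nabla\varphi-\frac12|\nabla\varphi|^2I\Big)dx.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $\rho$ is bounded. Then $\cF_\xi(\rho)=\int\xi\cdot(\nabla H_\mu+\nabla\varphi)\,d\rho$. Both identities follow from $-\Delta\varphi=c_d(\rho-\mu)$ by integration by parts, since $\nabla\varphi=O(|x|^{-d})$ at infinity.

In general, we mollify $\rho$ with a radial kernel and pass to the limit. Radial mollification does not increase the superharmonic functions $g$ and $|x|^{2-d}$. Also, $\rho$ has no atoms and
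\[
|\nabla g(x-y)\cdot(\xi(x)-\xi(y))|\le C|x-y|^{2-d}.
\]
Thus the left-hand sides converge by dominated convergence. It follows from \eqref{id1} that $\nabla\varphi\in L^2$, and then the mollified fields converge to $\nabla\varphi$ in $L^2$.
\end{proof}

Taking $\mu=\bar\rho$ gives
\begin{equation}\label{split}
\cP(\rho)=\int\zeta\,d\rho+\frac1{2c_d}\|\nabla w_\rho\|_{L^2}^2.
\end{equation}

\subsection{The force controls the energy}
The following inequality is the energy--dissipation inequality of the aggregation equation; see \cite{CHSV15} for one-dimensional Riesz analogues. Our proof borrows a device of Eiderman, Nazarov, and Volberg \cite{ENV14}, who bound Riesz transforms from below by reweighting the measure and applying the maximum principle to a first variation.

\begin{lemma}\label{lem:PL}
Every admissible $\rho\in L^\infty$ satisfies $\int|\nabla H_\rho|^2\,d\rho\ge2\cP(\rho)$.
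\end{lemma}

\begin{proof}
For a bounded, compactly supported density $\nu\ge0$ of arbitrary mass $m=m(\nu)$, put
\[
h:=g\star\nu\in C^1(\R^d),\qquad\cJ(\nu):=\int\big(|\nabla h|^2-(d-1)h\big)\,d\nu.
\]
Since $x\cdot\nabla g=-(d-2)g-1$, symmetrization gives $2\int x\cdot\nabla h\,d\nu=-(d-2)\int h\,d\nu-1$ when $m=1$. Expanding the square and using $\nabla H_{\bar\rho}=0$ in $B$, we find
\[
\int|\nabla H_\rho|^2\,d\rho-2\cP(\rho)=\cJ(\rho)-\cJ(\bar\rho).
\]
It remains to show that $\cJ(\rho)\ge\cJ(\bar\rho)$. The first variation of $\cJ$ at $\nu$ is the continuous function
\[
Q_\nu:=|\nabla h|^2-2(d-1)h+U,\qquad U(x):=2\int\nabla h(y)\cdot\nabla g(y-x)\,d\nu(y).
\]
Define $q(m):=r^2-2(d-1)m\,g(r)$, where $r:=m^{1/d}$, and $q(0):=0$. Since $g\star\bar\rho=\frac12(1-|x|^2)$ in $B$, direct computations give
\begin{equation}\label{Jball}
\cJ(\bar\rho)=\frac1{d+2}=\int_0^1q(m)\,dm.
\end{equation}

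\medskip
\noindent\emph{Step 1: if $\nu\ne0$, then $\max_{\supp\nu}Q_\nu\ge q(m)$.} For $p\ge0$, let
\[
N(p):=\frac m{d-2}\Big((p/m)^{\frac{d-2}{d-1}}-1\Big)\quad\text{if }d\ge3,\qquad N(p):=m\log(p/m)\quad\text{if }d=2.
\]
Then $N(m|x|^{1-d})=m\,g(x)$. Moreover, $N$ is concave, $N(r)=m\,g(r)$, and $N'(r)=r/(d-1)$. Since $2r(p-r)\le p^2-r^2$, we get $2(d-1)N(p)\le p^2-q(m)$. Hence
\[
S:=2(d-1)\big(N(|\nabla h|)-h\big)+U\le Q_\nu-q(m).
\]
Outside $\supp\nu$, the functions $h$ and $U$ are harmonic. For harmonic $h$, the function $|\nabla h|^{(d-2)/(d-1)}$ is subharmonic if $d\ge3$, by the theorem of Stein and Weiss \cite{SW60}, and $\log|\nabla h|$ is subharmonic if $d=2$. Thus $S$ is upper semicontinuous on $\R^d$ and subharmonic outside $\supp\nu$, the value $-\infty$ being allowed. At infinity,
\[
h=m\,g+O(|x|^{1-d}),\qquad|\nabla h|=m|x|^{1-d}\big(1+O(|x|^{-1})\big),\qquad U=O(|x|^{1-d}),
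\]
so $S=O(|x|^{1-d})$.

If the claim fails, then $S\le-\kappa<0$ on $\supp\nu$. Let $d\ge3$. For small $\e>0$, the function $S+\e|\cdot|^{2-d}\star\nu$ is negative on $\supp\nu$ and vanishes at infinity. By the maximum principle it is nonpositive everywhere, which contradicts $S=O(|x|^{1-d})$. For $d=2$, we apply the maximum principle to $S+\e h$, which tends to $-\infty$ at infinity. Letting $\e\to0$ gives $S\le-\kappa$ everywhere, again a contradiction.

\medskip
\noindent\emph{Step 2: removal of mass.} Fix $\e>0$ and minimize
\[
\cJ(\nu)-\int_0^{m(\nu)}q(s)\,ds+\e\,m(\nu)\qquad\text{over }0\le\nu\le\rho.
\]
This set is weakly-$*$ compact in $L^\infty$. Along a weakly-$*$ convergent sequence, $h$ and $\nabla h$ converge locally uniformly, so a minimizer $\nu$ exists. Suppose that $\nu\ne0$. Comparing $\nu$ with $(1-s\mathbf 1_A)\nu$, for any Borel set $A$ and $s\downarrow0$, gives $Q_\nu\le q(m)-\e$ $\nu$-almost everywhere. By continuity this holds on $\supp\nu$, contrary to Step 1. Hence $\nu=0$ and the minimum is zero. Evaluating at $\rho$, letting $\e\to0$, and using \eqref{Jball} completes the proof.
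\end{proof}

\subsection{Lipschitz-type estimates for the force}
The next lemma is in the spirit of Lipschitz truncation by maximal functions \cite{AF84}. What matters here is that $L$ is independent of $\cP(\rho)$.

\begin{lemma}\label{lem:lip}
Let $\rho$ be admissible, with $\rho\le M$ for some $M\ge1$, and suppose that $\cP(\rho)>0$. There exist a number $L$ with $M\le L\le C_dM^{3/2}$, a smooth $L$-Lipschitz field $\xi$, and a function $\mathfrak m\ge0$ with $\|\mathfrak m\|_{L^2(\rho)}\le\frac1{20}\cP(\rho)^{1/2}$, such that
\begin{equation}\label{almost}
|\nabla H_\rho(y)-\nabla H_\rho(x)|+|\xi(y)-\nabla H_\rho(x)|\le\mathfrak m(x)+L|x-y|\quad\text{for all }x,y\in\R^d.
\end{equation}
In addition,
\begin{equation}\label{sup}
\|\nabla w_\rho\|_{L^\infty}\le C_dM\,\cP(\rho)^{\frac1{d+2}}.
\end{equation}
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$. Fix $x\in\R^d$ and $r>0$. We split $w:=w_\rho=w_1+w_2$, where $w_1:=g\star((\rho-\bar\rho)\mathbf 1_{B_r(x)})$. In $B_r(x)$, we have $|\nabla w_1|\le CMr$ and $w_2$ is harmonic. Interior estimates give
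\begin{equation}\label{int}
\sup_{B_{r/2}(x)}\big(|\nabla w_2|+r|D^2w_2|\big)\le Cr^{-d}\int_{B_r(x)}|\nabla w|\,dy+CMr.
\end{equation}
By \eqref{split}, this yields $|\nabla w(x)|\le Cr^{-d/2}\cP(\rho)^{1/2}+CMr$. The choice $r=\cP(\rho)^{1/(d+2)}$ proves \eqref{sup}.

Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla w|$. It is bounded, and
\[
\|\mathcal M\|_{L^2(\rho)}\le M^{1/2}\|\mathcal M\|_{L^2}\le CM^{1/2}\cP(\rho)^{1/2}.
\]
Taking $r=K|x-y|$ with $K\ge4$ in \eqref{int}, and using \eqref{zeta}, we obtain
\[
|\nabla H_\rho(y)-\nabla H_\rho(x)|\le\mathfrak m_0(x)+L_0|x-y|,\qquad\mathfrak m_0:=CK^{-1}\mathcal M,\quad L_0:=CKM.
\]
We choose $K$ to be a large multiple of $M^{1/2}$, so that $(1+\sqrt d)\|\mathfrak m_0\|_{L^2(\rho)}\le\frac1{40}\cP(\rho)^{1/2}$ and $L_0\ge M$. The functions
\[
\tilde\xi_k(x):=\inf_{y\in\R^d}\big(\pa_kH_\rho(y)+L_0|x-y|\big),\qquad1\le k\le d,
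\]
are $L_0$-Lipschitz and satisfy $|\tilde\xi_k-\pa_kH_\rho|\le\mathfrak m_0$. Let $\xi$ be a mollification of $\tilde\xi$ with $|\xi-\tilde\xi|\le\frac1{40}\cP(\rho)^{1/2}$. Then \eqref{almost} holds with $L=(1+\sqrt d)L_0$ and $\mathfrak m=(1+\sqrt d)\mathfrak m_0+\frac1{40}\cP(\rho)^{1/2}$.
\end{proof}

Finally, the Coulomb energy controls singular alignment against Lipschitz fields. No density bound is needed for this.

\begin{lemma}\label{lem:align}
If $\rho$ is admissible and $\xi$ is $L$-Lipschitz, then
\[
\cD_\rho(\xi,\xi)\le C(d,\alpha,\beta)\big(\|\xi\|_{L^2(\rho)}^2+L^2\cP(\rho)\big).
\]
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of side $\ell\le1$. We test $-\Delta w_\rho=c_d(\rho-\bar\rho)$ with a cutoff that equals one on the concentric cube $3Q$ and is supported in $5Q$. This gives
\[
\rho(3Q)\le C\max\big\{\ell^d,\ \ell^{\frac d2-1}\|\nabla w_\rho\|_{L^2(5Q)}\big\}.
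\]
If the first entry is the larger one, we use $|\xi(x)-\xi(y)|^2\le2|\xi(x)|^2+2|\xi(y)|^2$. Otherwise we use $|\xi(x)-\xi(y)|\le CL\ell$ on $3Q$. In both cases,
\[
\iint_{3Q\times3Q}|\xi(x)-\xi(y)|^2\,d\rho\,d\rho\le C\ell^d\Big(\int_{3Q}|\xi|^2\,d\rho+L^2\|\nabla w_\rho\|_{L^2(5Q)}^2\Big).
\]
Summing over $Q$ and using \eqref{split}, we find
\[
\iint_{|x-y|\le\ell}|\xi(x)-\xi(y)|^2\,d\rho\,d\rho\le C\ell^d\big(\|\xi\|_{L^2(\rho)}^2+L^2\cP(\rho)\big).
\]
The lemma follows because $\psi(x)\le\beta+\beta\sum_{k\ge0}2^{(k+1)\alpha}\mathbf 1_{\{|x|\le2^{-k}\}}$ and $\alpha<d$.
\end{proof}

\section{Energy decay for weak solutions}\label{sec:weak}
In this section, $(\rho,u)$ is a finite-energy weak solution, $d\ge2$, and constants depend only on $d,\alpha,\beta$. We write $\|u(t)\|:=\|u(t)\|_{L^2(\rho(t))}$. The following estimate is the core of the paper. It uses the density bound at a single instant.

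\begin{proposition}\label{prop:obs}
For every $t\in\mathcal T$ with $M(t)<\infty$, we have
\[
\cE(t)\le CM(t)^3\delta(t)^2,\qquad\text{where}\quad\delta(t)^2:=\|u(t)\|^2+\int_t^{t+1}\big(\|u(s)\|^2+\cD(s)\big)\,ds.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:obs}}
Write $\mu:=\rho(t)$, $H:=H_\mu$, $M:=M(t)$, $\delta:=\delta(t)$, and $\Gamma:=\|\nabla H\|_{L^2(\mu)}$. We may assume that $\cP(\mu)>0$. Lemma \ref{lem:PL} gives $2\cP(\mu)\le\Gamma^2$. Let $L$, $\xi$, and $\mathfrak m$ be associated with $\mu$ by Lemma \ref{lem:lip}. Since $L^2\le CM^3$, it suffices to prove that $\Gamma\le CL\delta$. We assume that
\begin{equation}\label{contra}
L\delta\le\e\Gamma,\qquad0<\e\le\tfrac1{20},
\end{equation}
and derive a contradiction when $\e=\e(d,\alpha,\beta)$ is small.

\medskip
\noindent\emph{Step 1: the frozen field.} Let $s\in[t,t+1]\cap\mathcal T$. The continuity equation implies ${\rm d}_2(\mu,\rho(s))\le\int_t^s\|u\|\,d\tau\le\delta$; see \cite[Theorem 8.3.1]{AGS}. Let $\pi(dx,dy)$ be an optimal coupling of $\mu$ and $\rho(s)$. By \eqref{almost} and \eqref{contra}, for every $\tau\in[0,1]$,
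\[
\|\nabla H(x+\tau(y-x))-\nabla H(x)\|_{L^2(\pi)}\le\frac\Gamma{10},\qquad\|\xi(y)-\nabla H(x)\|_{L^2(\pi)}\le\frac\Gamma{10}.
\]
Since $\|\nabla H(x)\|_{L^2(\pi)}=\Gamma$, it follows that
\begin{equation}\label{frozen}
\|\xi\|_{L^2(\rho(s))}\le2\Gamma,\qquad\int\xi\cdot\nabla H\,d\rho(s)\ge\frac34\Gamma^2,\qquad\Big|\int H\,d(\rho(s)-\mu)\Big|\le2\Gamma\delta.
\end{equation}

\medskip
\noindent\emph{Step 2: persistence of the force.} The energy inequality gives
\begin{equation}\label{Ps}
\cP(\rho(s))\le\cE(t)\le\cP(\mu)+\delta^2\le\Gamma^2.
\end{equation}
Put $\varphi:=g\star(\rho(s)-\mu)$. Combining \eqref{id1} with \eqref{contra}--\eqref{Ps}, we obtain
\[
\frac1{2c_d}\|\nabla\varphi\|_{L^2}^2\le\delta^2+2\Gamma\delta\le\frac{3\e\Gamma^2}L.
\]
We insert this into \eqref{id2}. Since $\mu\le M\le L$, we get
\begin{equation}\label{persist}
\cF_\xi(\rho(s))\ge\frac34\Gamma^2-2\Gamma M^{1/2}\|\nabla\varphi\|_{L^2}-CL\|\nabla\varphi\|_{L^2}^2\ge\Big(\frac34-C\sqrt\e\Big)\Gamma^2.
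\end{equation}

\medskip
\noindent\emph{Step 3: the momentum balance.} Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and use the test field $\chi(s-t)\xi(x)$ in \eqref{weak}. By the Cauchy--Schwarz inequality, Lemma \ref{lem:align}, \eqref{frozen}, and \eqref{Ps},
\[
|\cD_{\rho(s)}(u(s),\xi)|\le CL\Gamma\,\cD(s)^{1/2}.
\]
Hence
\[
\int_t^{t+1}\chi(s-t)\cF_\xi(\rho(s))\,ds\le C\big(\Gamma\delta+L\delta^2+L\Gamma\delta\big)\le C\e\Gamma^2.
\]
For small $\e$, this contradicts \eqref{persist}. \qed

\subsection{Proof of Theorem \ref{thm1}}
Proposition \ref{prop:obs} gives $M(s)^{-3}\cE(s)\le C\delta(s)^2$ for almost every $s$, the case $M(s)=\infty$ being trivial. We integrate over $[t,t+1]$ and use \eqref{coer} and \eqref{EI}:
\[
\cE(t+2)\int_t^{t+1}\frac{ds}{M^3}\le C\int_t^{t+2}\big(\|u\|^2+\cD\big)\,ds\le\frac C{\phi(D(t+2))}\big(\cE(t)-\cE(t+2)\big).
\]
Thus, for all $t\ge0$,
\begin{equation}\label{step}
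\Big(1+c\,\phi(D(t+2))\int_t^{t+1}\frac{ds}{M^3}\Big)\cE(t+2)\le\cE(t).
\end{equation}
Since $\phi(D)\le\beta$ and $M\ge1$, we may replace the bracket by $\exp\big(c\,\phi(D(t+2))\int_t^{t+1}M^{-3}ds\big)$ after decreasing $c$.

Now let $t\ge2$ with $\cE(t)>0$, and set $n:=\lfloor t\rfloor-1$. Multiplying these inequalities at the times $0,1,\dots,n-1$ gives
\[
\cE(t)^2\le\cE(n)\cE(n+1)\le\cE(0)^2\exp\Big(-c\,\phi(D(t))\int_0^n\frac{ds}{M^3}\Big).
\]
Since $t-n\le2$, this proves \eqref{decay} after a further decrease of $c$, chosen so that $e^{2c\beta}\le2$. The same choice covers $t<2$.

For the Wasserstein bounds, let $\rho$ be admissible and let $f$ be $1$-Lipschitz with $f(0)=0$. Take a cutoff $0\le\chi\le1$ that equals one on $B_2(0)$ and is supported in $B_3(0)$. Then \eqref{zeta} and \eqref{split} give
\[
\Big|\int f\,d(\rho-\bar\rho)\Big|\le\frac1{c_d}\|\nabla(\chi f)\|_{L^2}\|\nabla w_\rho\|_{L^2}+2\int(|x|-1)_+\,d\rho\le C_d\cP(\rho)^{1/2}.
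\]
By duality, this bounds ${\rm d}_1$. The bound for ${\rm d}_2$ follows from $|x-y|^2\le4|x-y|+4(|x|-1)_+^2$, which holds for $|y|\le1$. \qed

\section{Multidimensional dynamics of classical solutions}\label{sec:multi}
We now work under assumption (i) of Theorem \ref{thm2}, and constants may depend on the solution. By \eqref{phi} and the density bound,
\[
A:=\sup_{t\ge0}\|\psi\star\rho(t)\|_{L^\infty}<\infty.
\]
If $\cE$ vanishes at some time, the solution is the droplet at rest from then on. We therefore assume that $\cE>0$, and set
\[
\theta:=\frac1{2d+2},\qquad\ell(t):=\Big(\frac{\cE(t)}{\cE(0)}\Big)^\theta\le1.
\]
Since $\phi(\ell)\le\beta\ell^{-d}$ and $\frac12-d\theta=\theta\le\frac1{d+2}$, estimate \eqref{sup} yields
\begin{equation}\label{small}
\|\nabla w_{\rho(t)}\|_{L^\infty}+\phi(\ell(t))\|v(t)\|_{L^1(\rho_0)}\le C\cE(t)^\theta.
\end{equation}
We will follow the energy $e:=\frac12|v|^2+\zeta(\eta)$ of a single characteristic.

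\subsection{Uniform-in-time bounds for the support}
The next proof combines a maximum principle for particle energies, as in \cite{ST20}, with a discrete form of the argument of Ha and Liu \cite{HL09}.

\begin{proposition}\label{prop:diam}
The functions $\eta$ and $v$ are uniformly bounded, and $\cE(t)\le Ce^{-ct}$.
\end{proposition}

\begin{proof}
Let $R(t):=(2+4\max_xe(t,x))^{1/2}$. By \eqref{zeta}, $|\eta|\le R$ and $|v|\le R$. From \eqref{lag},
\[
\pa_te(x)=-v(x)\cdot\nabla w_\rho(\eta(x))+\int\psi(\eta(x)-\eta(y))\,v(x)\cdot(v(y)-v(x))\rho_0(y)\,dy.
\]
Let $x$ maximize $e(t,\cdot)$. If $|\eta(x)-\eta(y)|\le\ell$, then
\[
v(x)\cdot(v(y)-v(x))\le\tfrac12|v(y)|^2-\tfrac12|v(x)|^2\le\zeta(\eta(x))-\zeta(\eta(y))\le R\ell.
\]
For the other values of $y$, we use $\psi\le\phi(\ell)$ and $v(x)\cdot(v(y)-v(x))\le R|v(y)|$. With \eqref{small}, this gives $\pa_te(x)\le CR\cE^\theta$. The maximum of $e$ is locally Lipschitz in time, and almost everywhere its derivative equals $\pa_te$ at a maximizer. Hence $\dot R\le C_1\cE^\theta$.

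Suppose that $\phi$ has a heavy tail. Put $\cE_n:=\cE(2n)$ and $R_n:=R(0)+2C_1\sum_{k=0}^n\cE_k^\theta$. Then $R\le R_n$ on $[0,2n+2]$, so $D(2n+2)\le2R_n$. By \eqref{step}, we have $\cE_n\ge(1+c\phi(2R_n))\cE_{n+1}$. Since $\phi(2R_n)\le\beta$, it follows that
\[
\cE_n^\theta-\cE_{n+1}^\theta\ge c\,\phi(2R_n)\cE_{n+1}^\theta=\frac c{2C_1}\phi(2R_n)(R_{n+1}-R_n)\ge\frac c{2C_1}\int_{R_n}^{R_{n+1}}\phi(2r)\,dr.
\]
Summing over $n$ shows that $R_n$ is bounded.

Thus $D$ is bounded under either alternative in (i). Theorem \ref{thm1} now gives exponential decay of $\cE$, and then $\dot R\le C_1\cE^\theta$ shows that $R$ is bounded.
\end{proof}

\subsection{$L^\infty$ estimates: proof of Theorem \ref{thm2} (i)}
We write \eqref{lag} as
\[
\pa_t\eta=v,\qquad\pa_tv=-\nabla\zeta(\eta)-av+f,
\]
where
\[
a:=(\psi\star\rho)(\eta),\qquad f(x):=-\nabla w_\rho(\eta(x))+\int\psi(\eta(x)-\eta(y))v(y)\rho_0(y)\,dy.
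\]
By Proposition \ref{prop:diam}, $0<a_0\le a\le A$ for some $a_0$. Splitting the integral at distance $\ell$ and using \eqref{small}, we find
\[
|f|\le C\big(\cE^\theta+\ell^{d-\alpha}\big)\le Ce^{-ct}.
\]
For small $\e>0$, the quantity $e_\e:=e+\e\,v\cdot\nabla\zeta(\eta)$ is comparable to $|v|^2+|\nabla\zeta(\eta)|^2$, by \eqref{zeta}. Along each characteristic and for almost every $t$,
\[
\pa_te_\e\le-(a_0-\e d)|v|^2-\e|\nabla\zeta|^2+\e A|v||\nabla\zeta|+|f|\big(|v|+\e|\nabla\zeta|\big)\le-c\,e_\e+C|f|^2,
\]
provided that $\e$ is small enough. Gr\"onwall's lemma gives $|v(t,x)|\le Ce^{-ct}$, uniformly in $x$. Consequently, $\eta(t,\cdot)$ converges uniformly and exponentially fast to a map $\eta_\infty$. By \eqref{split}, $\rho(t)\to\bar\rho$ in distributions, so $\eta_\infty\#\rho_0=\bar\rho$. Therefore ${\rm d}_\infty(\rho(t),\bar\rho)\le\|\eta(t)-\eta_\infty\|_{L^\infty}\le Ce^{-ct}$. \qed

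\section{One-dimensional dynamics}\label{sec:one}
Let $d=1$. We use the variables of \cite[Section 2.2]{CCKT}:
\[
\Psi(r):=\int_0^r\psi(s)\,ds,\qquad\eta_\infty(x):=2\int_{-\infty}^x\rho_0(y)\,dy-1,\qquad z:=\eta-\eta_\infty.
\]
Then $\eta_\infty\#\rho_0=\bar\rho$ and $\int z\rho_0\,dx=0$. Since characteristics keep their order, $(W'\star\rho)(\eta)=z$. We also use \cite[Proposition 3.1 (ii)]{CCKT}. It states that, for this potential and any nonnegative, radially nonincreasing, locally integrable weight, the support of a compactly supported global classical solution has uniformly bounded diameter. Let $\bar D\ge2$ be such a bound.

The new point is to regard the alignment term as a linear operator whose kernel is dominated by a kernel depending only on the limiting profile. Let $k(t,x,y)$ be the slope of the chord of $\Psi$ between $\eta(x)-\eta(y)$ and $\eta_\infty(x)-\eta_\infty(y)$, or the derivative of $\Psi$ if these two numbers agree. Define
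\[
(\cB(t)h)(x):=\int k(t,x,y)(h(x)-h(y))\rho_0(y)\,dy.
\]

\begin{lemma}\label{lem:kernel}
Fix $p\in(1,2]$ with $p\alpha<1$. The kernel $k$ is symmetric, $k\ge\phi(\bar D)$, and
\[
\sup_{t,x}\|k(t,x,\cdot)\|_{L^p(\rho_0)}<\infty.
\]
In particular, $\cB(t)$ is uniformly bounded on $L^2(\rho_0)$, and $\langle\cB(t)h,h\rangle\ge\phi(\bar D)\|h\|_{L^2(\rho_0)}^2$ if $h$ has zero mean.
\end{lemma}

\begin{proof}
Fix $x$. For $\rho_0$-almost every $y$, the number $r:=\eta_\infty(x)-\eta_\infty(y)$ is nonzero and has the sign of $\eta(x)-\eta(y)$. Both numbers have modulus at most $\bar D$. Since $\Psi$ is odd, and concave on $[0,\infty)$, we have
\[
\phi(\bar D)\le k\le\Psi(r)/r\le C|r|^{-\alpha};
\]
compare \cite[Lemma 2.3]{CCKT}. Hence
\[
\int k^p\rho_0(y)\,dy\le C\int_{-1}^1|\eta_\infty(x)-s|^{-p\alpha}\,ds\le C.
\]
The operator bounds follow from Schur's test and symmetrization.
\end{proof}

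\subsection{Proof of Theorem \ref{thm2} (ii)}
By the definition of $k$,
\[
(\cB z)(x)=\int\big(\Psi(\eta(x)-\eta(y))-\Psi(\eta_\infty(x)-\eta_\infty(y))\big)\rho_0(y)\,dy.
\]
Its time derivative is the alignment integral in \eqref{lag}. Thus $\omega:=v+\cB z$ satisfies
\[
\pa_tz=\omega-\cB z,\qquad\pa_t\omega=-z.
\]
With norms and products in $L^2(\rho_0)$, Lemma \ref{lem:kernel} gives, for small $\e>0$,
\[
\frac d{dt}\big(\|z\|^2+\|\omega\|^2-\e\langle z,\omega\rangle\big)=-2\langle\cB z,z\rangle-\e\|\omega\|^2+\e\langle\cB z,\omega\rangle+\e\|z\|^2\le-c\big(\|z\|^2+\|\omega\|^2\big).
\]
Hence $\|z(t)\|\le Ce^{-ct}$.

Next, write $\cB z=bz-f$, where $b:=\int k\rho_0(y)\,dy$ and $f:=\int k\,z(y)\rho_0(y)\,dy$. Then $\phi(\bar D)\le b\le C$. Since $|z|\le\bar D+1$, H\"older's inequality gives
\[
|f|\le C\|z\|_{L^{p'}(\rho_0)}\le C\|z\|^{2/p'}\le Ce^{-ct}.
\]
For each fixed $x$, we have $\pa_tz=\omega-bz+f$ and $\pa_t\omega=-z$. The computation above, now done pointwise, yields
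\[
\pa_t\big(z^2+\omega^2-\e z\omega\big)\le-c(z^2+\omega^2)+Cf^2.
\]
Therefore $z$, $\omega$, and $v=\omega-bz+f$ decay exponentially, uniformly in $x$. Since ${\rm d}_\infty(\rho(t),\bar\rho)\le\|z(t)\|_{L^\infty}$, the proof is complete. \qed

\section{Global dynamics near the droplet}\label{sec:stab}
We work under the assumptions of Theorem \ref{thm3} and set $Y:=C^{1,\gamma}(\bar B;\R^d)$. Passing to the frame of the center of mass changes $\e$ by at most a constant factor, so we assume that $\int X_0\sigma=\int V_0\sigma=0$. We solve
\begin{equation}\label{ode}
\dot X=V,\qquad\dot V=-F[X,\sigma]-\cA[X,\sigma]V
\end{equation}
in $Y\times Y$, where
\begin{align*}
F[X,\sigma](x)&:=X(x)+\int_B\nabla g(X(x)-X(y))\sigma(y)\,dy,\\
(\cA[X,\sigma]V)(x)&:=\int_B\psi(X(x)-X(y))(V(x)-V(y))\sigma(y)\,dy+\int_BV\sigma\,dy.
\end{align*}
The last integral is added to damp the translation modes. It does not affect our solution: the mean $\bar X:=\int X\sigma$ satisfies $\bar X''+\bar X'+\bar X=0$ with zero data. Thus \eqref{ode} gives \eqref{lag} for $\eta=X\circ X_0^{-1}$.

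Let $\mathbb Q:=\nabla\Delta^{-1}\dv$ be the orthogonal projection onto gradients in $L^2(\R^d;\R^d)$. Let $n$ be the outer normal of $B$, and let $\curl V$ denote the antisymmetric part of $\nabla V$. We use the following classical H\"older estimates.
\begin{itemize}
\item[(a)] The operator $\mathbb Q$ is bounded in the $C^\gamma$ norm on fields supported in a fixed ball. Moreover, $f\mapsto\mathbb Q(\mathbf 1_Bf)$ is bounded from $C^\gamma(\bar B)$ into both $C^\gamma(\bar B)$ and $C^\gamma(\R^d\setminus B)$ \cite[Main Lemma]{MOV09}.
\item[(b)] The volume potential maps $C^\gamma(\bar B)$ boundedly into $C^{2,\gamma}(\bar B)$, and the single layer potential maps $C^\gamma(\pa B)$ boundedly into $C^{1,\gamma}(\pa B)$. By the Schauder estimates for the Neumann problem, the orthogonal projection $\Pi$ onto gradients in $L^2(B;\R^d)$ is bounded on $Y$. See \cite{Mir70}.
\item[(c)] Gaffney's inequality \cite[Chapter 5]{CDK12} holds on the ball without a lower-order term, since the ball carries no nonzero tangential harmonic field:
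\[
\|V\|_Y\le C\big(\|\dv V\|_{C^\gamma}+\|\curl V\|_{C^\gamma}+\|V\cdot n\|_{C^{1,\gamma}(\pa B)}\big).
\]
\end{itemize}

\subsection{The Lagrangian operators}

\begin{lemma}\label{lem:F}
In a neighborhood of $({\rm id},\rho_*)$ in $Y\times C^\gamma(\bar B)$, the map $F$ is analytic with values in $Y$, and
\begin{equation}\label{curlF}
\|(I-\Pi)F[X,\sigma]\|_Y\le C\|X-{\rm id}\|_Y\|F[X,\sigma]\|_Y.
\end{equation}
Moreover, $F[{\rm id},\rho_*]=0$ and $D_XF[{\rm id},\rho_*]V=\cL V:=d\,\mathbb Q(\mathbf 1_BV)|_B$.
\end{lemma}

\begin{proof}
We extend $X-{\rm id}$ by a bounded linear operator to a $C^{1,\gamma}$ field supported in $B_{3/2}(0)$. Then $X$ is a diffeomorphism of $\R^d$. Let $\rho:=X\#(\sigma\mathbf 1_B)$, $h:=g\star\rho$, and $f_j:=(\pa_jh)\circ X$, so that $F_j=X_j+f_j$ and $\nabla f_j\in L^2(\R^d)$. Changing variables in $-\Delta\pa_jh=c_d\pa_j\rho$ gives $\dv(\mathsf A\nabla f_j+\mathsf b_j)=0$, where
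\[
\mathsf A:=(\det\nabla X)(\nabla X)^{-1}(\nabla X)^{-T},\qquad\mathsf b_j:=c_d\,\sigma\mathbf 1_B(\nabla X)^{-1}e_j.
\]
Equivalently,
\[
\nabla f_j=-\mathbb Q\big((\mathsf A-I)\nabla f_j+\mathsf b_j\big).
\]
Let $Z$ be the space of fields on $B_2(0)$ that are $C^\gamma$ up to the boundary in each of $B$ and $B_2(0)\setminus\bar B$. The matrix $\mathsf A-I$ is small in $C^\gamma$ and supported in $B_{3/2}(0)$. By (a), the last equation is uniquely solvable both in $L^2(B_2(0))$ and in $Z$, by the same Neumann series. Hence $\nabla f_j\in Z$ depends analytically on $(X,\sigma)$. The additive constant is fixed by $\int_Bf_j\sigma=0$. This proves analyticity.

In $B$, the matrix $\nabla F(\nabla X)^{-1}=I+(D^2h)\circ X$ is symmetric. Therefore $\|\curl F\|_{C^\gamma}\le C\|X-{\rm id}\|_Y\|F\|_Y$. The field $(I-\Pi)F$ is divergence free and tangential, so (c) gives \eqref{curlF}.

Finally, $F[{\rm id},\rho_*]=\nabla\zeta=0$ in $B$. Let $X_s:={\rm id}+sV$ and $\rho_s:=X_s\#\bar\rho$. On any compact subset of $B$ and for small $s$,
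\[
s^{-1}F[X_s,\rho_*]\circ X_s^{-1}=s^{-1}\nabla g\star(\rho_s-\bar\rho).
\]
As $s\to0$, the left side tends locally uniformly to $D_XF[{\rm id},\rho_*]V$. The right side tends in distributions to $-\nabla g\star\dv(\bar\rho V)=d\,\mathbb Q(\mathbf 1_BV)$.
\end{proof}

\begin{lemma}\label{lem:A}
Near $({\rm id},\rho_*)$, the map $(X,\sigma)\mapsto\cA[X,\sigma]$ is Lipschitz with values in the bounded operators on $Y$. The function $a:=\psi\star\bar\rho$ is positive, radial, and of class $C^\gamma(\bar B)$, and $\cA_0:=\cA[{\rm id},\rho_*]$ satisfies
\begin{equation}\label{A0}
\|\nabla(\cA_0V)-a\nabla V\|_{C^\gamma}\le C\|V\|_{C^1}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a kernel on $\bar B\times\bar B$ satisfies
\begin{equation}\label{ker}
|k(x,y)|+|x-y||\nabla_xk(x,y)|\le\Lambda|x-y|^{-\alpha}.
\end{equation}
Distinguishing whether or not $|x-x'|\le\frac12|x-y|$, we get
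\[
|k(x,y)-k(x',y)|\le C\Lambda|x-x'|^\gamma\big(|x-y|^{-\alpha-\gamma}+|x'-y|^{-\alpha-\gamma}\big).
\]
Since $\alpha+\gamma<d$, it follows that $\|\int_Bk(\cdot,y)\sigma(y)\,dy\|_{C^\gamma}\le C\Lambda\|\sigma\|_{L^\infty}$.

Write $[X]:=X(x)-X(y)$, so that $\frac12|x-y|\le|[X]|\le2|x-y|$. Differentiation under the integral gives
\[
\nabla(\cA V)=\Big(\int_B\psi([X])\sigma\,dy\Big)\nabla V+\Big(\int_B[V]\otimes\nabla\psi([X])\,\sigma\,dy\Big)\nabla X.
\]
By \eqref{phi3}, these two kernels satisfy \eqref{ker} with $\Lambda=C$ and $\Lambda=C\|V\|_{C^1}$, respectively. Their derivatives with respect to $X$ in a direction $\Xi$ are $\nabla\psi([X])\cdot[\Xi]$ and $[V]\otimes D^2\psi([X])[\Xi]$. These satisfy the same bounds with an extra factor $\|\Xi\|_{C^1}$. The same kernel bounds control $\cA V$ in the supremum norm, and $\cA$ is linear in $\sigma$. All assertions follow.
\end{proof}

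\subsection{Linear stability}
Volume-preserving relabelings of $B$ form an infinite-dimensional family of equilibria of \eqref{ode}. We remove this degeneracy by taking the force, rather than the position, as an unknown.

\begin{proposition}\label{prop:lin}
The bounded operator $\cG(G,V):=(\cL V,-G-\cA_0V)$ on $\Pi Y\times Y$ satisfies $\|e^{t\cG}\|\le Ce^{-ct}$ for $t\ge0$, with some $c>0$.
\end{proposition}

\begin{proof}
We complexify the spaces. Since $\cG$ is bounded, it suffices to show that its spectrum lies in $\{{\rm Re}\,\lambda<0\}$. Suppose not. A spectral point $\lambda$ of maximal real part then satisfies ${\rm Re}\,\lambda\ge0$. It lies on the boundary of the spectrum, so it is an approximate eigenvalue. Thus there are $(G_j,V_j)$ of norm one with
\begin{equation}\label{approx}
\lambda G_j-\cL V_j\to0,\qquad\lambda V_j+G_j+\cA_0V_j\to0\qquad\text{in }Y.
\end{equation}
Along a subsequence, $(G_j,V_j)\to(G,V)$ in $C^1$.

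\medskip
\noindent\emph{Step 1: the limit vanishes.} The operators $\cL$ and $\cA_0$ are bounded and symmetric on $L^2(B)$. Passing to the limit, we get $\lambda G=\cL V$ and $\lambda V+G+\cA_0V=0$, and hence
\[
\lambda^2\|V\|_{L^2}^2+\lambda\langle\cA_0V,V\rangle+\langle\cL V,V\rangle=0.
\]
Suppose that $V\ne0$. Then $\langle\cA_0V,V\rangle>0$ by symmetrization, and $\langle\cL V,V\rangle=d\|\mathbb Q(\mathbf 1_BV)\|_{L^2}^2\ge0$. If $\lambda\ne0$, dividing by $\lambda$ and taking real parts gives a contradiction. If $\lambda=0$, then $\mathbb Q(\mathbf 1_BV)=0$, so $V$ is orthogonal to the gradient $G=-\cA_0V$. This is again a contradiction. Therefore $V=0$ and $G=0$.

\medskip
\noindent\emph{Step 2: curl and divergence.} By Step 1, \eqref{A0}, and \eqref{approx},
\begin{equation}\label{grad}
(\lambda+a)\nabla V_j+\nabla G_j\to0\quad\text{in }C^\gamma(\bar B).
\end{equation}
Since ${\rm Re}\,\lambda\ge0$ and $a>0$, the functions $\lambda+a$ and $\lambda^2+\lambda a+\kappa$, for any $\kappa>0$, have no zeros on $\bar B$. Their reciprocals therefore belong to $C^\gamma$. The antisymmetric part of \eqref{grad} gives $\curl V_j\to0$ in $C^\gamma$. Since $\dv\cL V_j=d\dv V_j$ in $B$, the trace of \eqref{grad} and the first relation in \eqref{approx} give $(\lambda^2+\lambda a+d)\dv V_j\to0$. Hence $\dv V_j\to0$ in $C^\gamma$.

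\medskip
\noindent\emph{Step 3: the normal component.} We have $\dv(\mathbf 1_BV_j)=\mathbf 1_B\dv V_j-(V_j\cdot n)\,dS$. Also, $n(x)\cdot\nabla g(x-y)=-\frac12|x-y|^{2-d}$ for $x,y\in\pa B$. The jump relation for the single layer potential therefore gives, on $\pa B$,
\[
n\cdot\cL V_j=\frac d2V_j\cdot n-\frac{\rho_*}2\int_{\pa B}|x-y|^{2-d}\,V_j\cdot n\,dS(y)-\rho_*\,n\cdot\nabla g\star(\mathbf 1_B\dv V_j).
\]
By (b) and Steps 1 and 2, the last two terms tend to zero in $C^{1,\gamma}(\pa B)$. The radial function $a$ equals a constant $a_*$ on $\pa B$. Thus \eqref{grad} implies $(\lambda+a_*)V_j+G_j\to0$ in $C^{1,\gamma}(\pa B)$. Together with \eqref{approx}, this yields
\[
\Big(\lambda^2+\lambda a_*+\frac d2\Big)V_j\cdot n\to0\quad\text{in }C^{1,\gamma}(\pa B).
\]
Now (c) gives $V_j\to0$ in $Y$, and then \eqref{approx} gives $G_j\to0$ in $Y$. This contradicts the normalization.
\end{proof}

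\subsection{Proof of Theorem \ref{thm3}}
By Lemmas \ref{lem:F} and \ref{lem:A}, Picard's theorem gives a local solution of \eqref{ode}. Let $r>0$ be small and $\e_0\ll r$. We consider the maximal interval on which the solution exists and $\|X-{\rm id}\|_Y\le r$.

Put $G:=\Pi F[X,\sigma]$. By \eqref{curlF}, $\|F-G\|_Y\le Cr\|G\|_Y$. Since $\dot G=\Pi D_XF[X,\sigma]V$ and $\Pi\cL=\cL$, we have
\[
\frac d{dt}(G,V)=\cG(G,V)+\mathcal R,\qquad\|\mathcal R\|\le Cr\|(G,V)\|,\qquad\|(G,V)(0)\|\le C\e.
\]
Fix $r$ small enough. Proposition \ref{prop:lin}, Duhamel's formula, and Gr\"onwall's lemma then give $\|(G,V)(t)\|\le C\e e^{-ct}$. Integrating $\dot X=V$, we get $\|X-{\rm id}\|_Y\le C\e<r$ if $\e_0$ is small. The solution is therefore global, and $\|X(t)-X_\infty\|_Y\le C\e e^{-ct}$ for some $X_\infty\in Y$.

Each $X(t)$ is injective, and $\rho(t,X(t))=\sigma/\det\nabla X(t)$. We have thus constructed a global classical solution with uniformly bounded density and support. By Theorem \ref{thm2} (i), $X_\infty\#\sigma=\bar\rho$. Hence $X_\infty$ is a diffeomorphism of $\bar B$ with $\sigma/\det\nabla X_\infty=\rho_*$. This also gives the estimate for the density. \qed

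\begin{thebibliography}{99}

\bibitem{AF84} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Ration. Mech. Anal.} 86 (1984).

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BLL12} A. L. Bertozzi, T. Laurent, and F. L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, \emph{Math. Models Methods Appl. Sci.} 22 (2012).

\bibitem{Bre00} Y. Brenier, Convergence of the Vlasov--Poisson system to the incompressible Euler equations, \emph{Comm. Partial Differential Equations} 25 (2000).

\bibitem{CCKT} J. A. Carrillo, Y.-P. Choi, D. Koo, and O. Tse, Exponential and algebraic decay in Euler--alignment system with nonlocal interaction forces, arXiv:2510.14123.

\bibitem{CCT19} J. A. Carrillo, Y.-P. Choi, and O. Tse, Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces, \emph{Comm. Math. Phys.} 365 (2019).

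\bibitem{CCZ16} J. A. Carrillo, Y.-P. Choi, and E. Zatorska, On the pressureless damped Euler--Poisson equations with quadratic confinement: critical thresholds and large-time behavior, \emph{Math. Models Methods Appl. Sci.} 26 (2016).

\bibitem{CHSV15} J. A. Carrillo, Y. Huang, M. C. Santos, and J. L. V\'azquez, Exponential convergence towards stationary states for the 1D porous medium equation with fractional pressure, \emph{J. Differential Equations} 258 (2015).

\bibitem{CWZ19} J. A. Carrillo, A. Wr\'oblewska-Kami\'nska, and E. Zatorska, On long-time asymptotics for viscous hydrodynamic models of collective behavior with damping and nonlocal interactions, \emph{Math. Models Methods Appl. Sci.} 29 (2019).

\bibitem{CKKT} Y.-P. Choi, D.-h. Kim, D. Koo, and E. Tadmor, Large-time behavior of pressureless Euler--Poisson equations with background states, arXiv:2506.07812.

\bibitem{CDK12} G. Csat\'o, B. Dacorogna, and O. Kneuss, \emph{The Pullback Equation for Differential Forms}, Birkh\"auser, 2012.

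\bibitem{CS07} F. Cucker and S. Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007).

\bibitem{ENV14} V. Eiderman, F. Nazarov, and A. Volberg, The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$, \emph{J. Anal. Math.} 122 (2014).

\bibitem{HL09} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker--Smale flocking dynamics and mean-field limit, \emph{Commun. Math. Sci.} 7 (2009).

\bibitem{HW26} S.-Y. Ha and X. Wang, Weak flocking for phase-spatially extended kinetic Cucker--Smale equation in a confining force field, arXiv:2608.22709.

\bibitem{Har89} A. Haraux, Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps, \emph{Portugal. Math.} 46 (1989).

\bibitem{MOV09} J. Mateu, J. Orobitg, and J. Verdera, Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings, \emph{J. Math. Pures Appl.} 91 (2009).

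\bibitem{Mir70} C. Miranda, \emph{Partial Differential Equations of Elliptic Type}, 2nd ed., Springer, 1970.

\bibitem{Ser20} S. Serfaty, Mean field limit for Coulomb-type flows (appendix with M. Duerinckx), \emph{Duke Math. J.} 169 (2020).

\bibitem{ST20} R. Shu and E. Tadmor, Flocking hydrodynamics with external potentials, \emph{Arch. Ration. Mech. Anal.} 238 (2020).

\bibitem{ST21} R. Shu and E. Tadmor, Newtonian repulsion and radial confinement: convergence toward steady state, \emph{Math. Models Methods Appl. Sci.} 31 (2021).

\bibitem{SW60} E. M. Stein and G. Weiss, On the theory of harmonic functions of several variables. I, \emph{Acta Math.} 103 (1960).

\end{thebibliography}

\end{document}
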